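\documentclass{amsart}
\usepackage{amssymb,mathrsfs}

\newcommand{\sF}{\mathscr F}
\newcommand{\sC}{\mathscr C}
\newcommand{\fa}{\mathfrak a}
\newcommand{\ff}{\mathfrak f}
\newcommand{\N}{\mathrm N}
\newcommand{\ring}{\mathbb Z[\omega]}
\newcommand{\eps}{\varepsilon}
\newcommand{\tphi}{\widetilde\phi}
\newcommand{\tPhi}{\widetilde\Phi}
\newcommand{\ps}[1]{\sideset{}{^*}\sum_{#1}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\re}{Re}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{theorem}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}

\begin{document}

\title[Moments of Cubic Dirichlet L-Functions]{Moments of Cubic Dirichlet L-Functions without the Large Sieve or Metaplectic Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

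\begin{abstract}
We give a short proof of G\"ulo\u{g}lu's theorem on the first two moments of $L(1/2,\chi)$ over the full family of primitive cubic characters of the Eisenstein field. The cubic large sieve and the Kubota--Patterson theory are both replaced by an elementary average over cubes. The error term in the first moment improves from $X^{65/66+\eps}$ to $X^{47/48+\eps}$, and we recover de Faveri's bound $X^{1+\eps}$ for the second moment.
\end{abstract}

\maketitle

\section{Introduction}

Chowla \cite{Chow} conjectured that the $L$-function of a real Dirichlet character never vanishes at $s=1/2$. A standard approach to such questions is to compare the first and second moments over a family. For quadratic characters Jutila \cite{Jut} evaluated both, and Soundararajan \cite{Sound} used a mollifier to obtain non-vanishing for a proportion $7/8$.

Cubic characters are harder, because their root numbers are cubic Gauss sums. Baier and Young \cite{BaYo} found the first moment over $\mathbb Q$. Over the Eisenstein field $K=\mathbb Q(\omega)$, $\omega=e^{2\pi i/3}$, Luo \cite{Luo} treated the thin family of residue symbols with square-free modulus. A positive proportion of non-vanishing in that family is due to David and G\"ulo\u{g}lu \cite{DG} under GRH, and to David, de Faveri, Dunn and Stucky \cite{DDDS} unconditionally.

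For the full family over $K$, ordered by conductor, G\"ulo\u{g}lu \cite[Theorem 1.1]{Gul} evaluated the first moment with error $O(X^{65/66+\eps})$ and bounded the second moment by $X^{7/6+\eps}$. His proof rests on two deep results: Heath-Brown's cubic large sieve \cite{HB2000}, and an estimate for sums of Gauss sums derived in \cite{DG} from the metaplectic theory of Kubota and Patterson. Recently de Faveri \cite[Theorem 1.2]{dF} lowered the second exponent to $1+\eps$. The argument he outlines applies Poisson summation to one factor of the conductor and finishes with a large sieve inequality.

We show that neither deep result is needed. Beyond textbook estimates, we use only cubic reciprocity, Poisson summation and Hecke's functional equation.

\begin{theorem}\label{thm}
Let $\sF(X)$ be the set of characters in the family \eqref{family} whose conductor has norm at most $X$. For $X\ge2$ and every $\eps>0$,
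\begin{equation}\label{first}
\sum_{\chi\in\sF(X)}L(1/2,\chi)=DX\log X+EX+O(X^{47/48+\eps}),
\end{equation}
with the constants $D>0$ and $E$ defined in \eqref{DE}, and
\begin{equation}\label{second}
\sum_{\chi\in\sF(X)}|L(1/2,\chi)|^2\ll X^{1+\eps}.
\end{equation}
\end{theorem}

This contains G\"ulo\u{g}lu's theorem; see Remark \ref{rem:const} for a correction to a numerical factor printed there. The Cauchy--Schwarz inequality gives the following consequence, which is also implied by \cite{DDDS}.

\begin{cor}
For large $X$, we have $L(1/2,\chi)\ne0$ for $\gg X^{1-\eps}$ characters $\chi\in\sF(X)$.
\end{cor}

The proof uses one device twice. A cubic symbol does not change when its argument is multiplied by a cube coprime to the modulus. A mean square therefore occurs many times inside a longer mean square, and we may bound the longer one and divide by the multiplicity. In Section \ref{sec:second}, reciprocity turns the longer sum back into the second moment, and an induction gives \eqref{second} with no Gauss sums at all. In Section \ref{sec:S3}, Poisson summation removes the Gauss sums from the longer sum, and the second moment bounds what remains. This gives the cancellation among root numbers for which metaplectic forms were used before.

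Several ideas are borrowed. The splitting of the first moment into three sums and the factorization \eqref{H} follow \cite{Luo,Gul}, and the non-cubes are bounded by a second moment as in \cite{BaYo}. Lengthening a sum by positivity and improving an exponent recursively is the strategy of Heath-Brown \cite{HB1995,HB2000}. Li \cite{Li} lengthens sums by squares, and the preprints \cite{OAI} amplify twisted M\"obius sums by sixth powers; our use of cubes is modelled on these. The Poisson computation in Lemma \ref{lem:B}, including the contribution of the cubes, is of the kind made by Heath-Brown \cite{HB2000} and by Dunn and Radziwi\l\l\ \cite{DR}. No result of these papers is assumed.

\section{Preliminary}

\subsection{Notation}
Put $\lambda=\sqrt{-3}$, $e(z)=e^{2\pi iz}$ and $\tr z=z+\bar z$, and let $\N$ be the norm. The letters $a,b,c,d,f,g,p,q,u,v$, with or without subscripts, denote elements of $\ring$ congruent to $1$ modulo $3$, and $p$ is prime. The letters $h,k,m,r$ denote arbitrary elements of $\ring$, and $\nu$ runs over the nine elements $\omega^i\lambda^j$ with $0\le i,j\le2$. Every non-zero ideal is uniquely of the form $\fa=(\lambda^ja)$ with $j\ge0$. A star restricts a sum over $c_1,c_2$ to pairs with $c_1c_2$ square-free.

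We write $s=\sigma+it$. The small number $\eps>0$ may change from line to line, while $\eta\in(0,1/100)$ is arbitrary but fixed within each argument. Implied constants may depend on both. Our basic weight and its Mellin transform are
\[
\phi(x)=e^{-2\pi x/\sqrt3},\qquad
\tphi(w)=\int_0^\infty\phi(x)x^{w-1}dx=\Bigl(\frac{\sqrt3}{2\pi}\Bigr)^w\Gamma(w).
\]

\subsection{Cubic Characters}
Let $\chi_c(r)=(\frac rc)_3$ be the cubic residue symbol. Cubic reciprocity states that $\chi_c(a)=\chi_a(c)$. By the supplementary laws, the nine maps $c\mapsto\chi_c(\nu)$ are exactly the characters of the group of classes $c$ modulo $9$ with $c\equiv1\bmod3$ (see \cite[Chapter 9]{IR}). In particular,
\begin{equation}\label{orth}
\frac19\sum_\nu\chi_c(\nu)=\begin{cases}1&\text{if }c\equiv1\bmod9,\\0&\text{otherwise.}\end{cases}
\end{equation}

Every $m\ne0$ is a cube times a unique element $\nu c_1c_2^2$ with $c_1c_2$ square-free. By the laws above, $(a)\mapsto\chi_a(m)$ is induced by a primitive Hecke character $\xi=\xi_m$ whose conductor is $c_1c_2$ times a divisor of $9$. Moreover $\xi_m=\xi_{m'}$ if and only if $m/m'$ is a cube in $K$. We put $n_\xi=\N(c_1c_2)$ and
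\[
\sC(X)=\{\xi=\xi_m:\ m\text{ is not a cube},\ n_\xi\le X\}.
\]
By the divisor bound, $O(n^\eps)$ characters $\xi$ have $n_\xi=n$.

\subsection{The family $\sF$}
The family studied in \cite{Gul} is
\begin{equation}\label{family}
\sF=\{\chi_{c_1}\overline{\chi}_{c_2}:\ c_1c_2\ne1\text{ square-free},\ c_1c_2^2\equiv1\bmod9\}.
\end{equation}
Each $\chi\in\sF$ equals $1$ at the units and at $\lambda$. As a Hecke character it is $\xi_{c_1c_2^2}$, and its conductor $(c_1c_2)$ has norm $n_\chi$. Thus $\sF(X)\subset\sC(X)$.

\subsection{Cubic Gauss Sums}
If $q=c_1c_2$ is square-free, then $\chi=\chi_{c_1}\overline\chi_{c_2}$ is a primitive character modulo $q$. Its normalized Gauss sum
\[
\gamma(\chi)=\N(q)^{-1/2}\sum_{h\bmod q}\chi(h)\,e\Bigl(\tr\frac h{\lambda q}\Bigr)
\]
has modulus $1$. Put $\gamma(c)=\gamma(\chi_c)$ for square-free $c$, and $\gamma(c)=0$ otherwise. For coprime moduli $q,q'$ the Chinese remainder theorem gives $\gamma(\chi\chi')=\chi(q')\chi'(q)\gamma(\chi)\gamma(\chi')$. By reciprocity and $\chi(-1)=1$ it follows that
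\begin{equation}\label{mult}
\gamma(\chi_{c_1}\overline\chi_{c_2})=\gamma(c_1)\overline{\gamma(c_2)},\qquad
\gamma(cd)=\gamma(c)\gamma(d)\overline\chi_c(d).
\end{equation}
The second identity holds for all $c,d$, since both sides vanish unless $cd$ is square-free. Poisson summation gives Hecke's theta relation: for $R>0$,
\begin{equation}\label{poisson}
\gamma(\chi)\sum_{r}\overline\chi(r)\phi\Bigl(\frac{\N(r)}R\Bigr)
=\frac R{\N(q)^{1/2}}\sum_{h}\chi(h)\phi\Bigl(\frac{R\,\N(h)}{\N(q)}\Bigr).
\end{equation}
Here $\chi(0)=0$, except that $\chi(0)=1$ when $q=1$.

\section{Second Moment}\label{sec:second}

Let $\xi\in\sC(X)$ have conductor $\ff$, so that $\N\ff\asymp n_\xi$. By Hecke's theorem \cite[Theorem 3.8]{IwaKow}, the function $\Lambda(s,\xi)=(\N\ff)^{s/2}\tphi(s)L(s,\xi)$ is entire and satisfies
\begin{equation}\label{FE}
\Lambda(s,\xi)=\gamma(\xi)\Lambda(1-s,\overline\xi),\qquad|\gamma(\xi)|=1.
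\end{equation}
For $\xi\in\sF$ the root number $\gamma(\xi)$ is the Gauss sum above. Also $L(s,\xi)$ has polynomial growth in vertical strips, which justifies the contour shifts below. We begin with a standard form of the approximate functional equation.

\begin{lem}\label{lem:afe}
Let $\xi\in\sC(X)$ and $1/2\le\sigma\le1$. Put $Y=X^{1/2}|s|$ and $\Sigma(z)=\sum_{\N\fa\le z}\xi(\fa)\N\fa^{-it}$. Then
\[
L(s,\xi)\ll\int_1^\infty|\Sigma(z)|\min\bigl\{(Y/z)^\eps,(Y/z)^2\bigr\}\frac{dz}{z^{1+\sigma}}.
\]
\end{lem}

\begin{proof}
By \eqref{FE} and Cauchy's theorem,
\[
\Lambda(s,\xi)=\frac1{2\pi i}\int_{(2)}\bigl(\Lambda(s+w,\xi)+\gamma(\xi)\Lambda(1-s+w,\overline\xi)\bigr)e^{w^2}\frac{dw}w.
\]
Divide by $(\N\ff)^{s/2}\tphi(s)$ and insert
\begin{align*}
L(s+w,\xi)&=(\sigma+w)\int_1^\infty\Sigma(z)z^{-\sigma-w-1}dz,\\
L(1-s+w,\overline\xi)&=(1-\sigma+w)\int_1^\infty\overline{\Sigma(z)}z^{\sigma-w-2}dz.
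\end{align*}
For each $z$, move the contour to $\re w=\beta$ in the first term and to $\re w=\beta+2\sigma-1$ in the second, where $\beta=\eps$ or $\beta=2$. Stirling's formula gives $\Gamma(\sigma+\beta+iy\pm it)/\Gamma(s)\ll|s|^\beta e^{2|y|}$ for real $y$. Hence both $w$-integrals are $\ll|\Sigma(z)|(Y/z)^\beta z^{-1-\sigma}$.
\end{proof}

The next result contains \eqref{second}.

\begin{prop}\label{prop:second}
For $X\ge1$ and $1/2\le\sigma\le1$,
\begin{equation}\label{L2}
\sum_{\xi\in\sC(X)}|L(s,\xi)|^2\ll(X|s|)^{1+\eps}.
\end{equation}
\end{prop}

\begin{proof}
Call $\delta\in[0,1/2]$ \emph{admissible} if, for every $\eps>0$,
\begin{equation}\label{adm}
\sum_{\xi\in\sC(X)}\Bigl|\sum_{\N\fa\le M}\alpha_\fa\xi(\fa)\Bigr|^2\ll_{\delta,\eps}(XM)^\eps M^{1+2\delta}(X+X^{1/2}M)
\end{equation}
uniformly in $X,M\ge1$ and $|\alpha_\fa|\le1$. Trivially $1/2$ is admissible.

If $\delta$ is admissible, then \eqref{L2} holds for $1/2+\delta\le\sigma\le1$. Indeed, by Lemma \ref{lem:afe} and Minkowski's inequality, the square root of its left side is
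\[
\ll\int_1^\infty(Xz)^\eps(X+X^{1/2}z)^{1/2}\min\bigl\{(Y/z)^\eps,(Y/z)^2\bigr\}\frac{dz}z\ll(X|s|)^{1/2+3\eps}.
\]
We shall show that if $\delta>0$ is admissible, then so is $\delta'=\delta/(1+2\delta)$. Then $1/2,1/4,1/6,\dots$ are all admissible. Because of the factor $M^\eps$ in \eqref{adm}, so is $0$, and the proposition follows.

Write $\fa=(\lambda^ja)$ and $\xi=\xi_{\nu c_1c_2^2}$. There are $O(\log2M)$ values of $j$ and nine of $\nu$, and $\chi_a(\nu)$ can be absorbed in the coefficients. So it suffices to bound
\[
S=\ps{\N(c_1c_2)\le X}\Bigl|\sum_{\N(a)\le M}\alpha_a\chi_a(c_1c_2^2)\Bigr|^2,\qquad|\alpha_a|\le1.
\]

\emph{Inserting cubes.} Let $P\ge1$, and let $\rho(a)$ count the $d$ coprime to $a$ with $\N(d)\le P$. Any $d$ with $\N(d)\le P$ is such an element times one composed of primes dividing $a$. The second factor has at most $P^\eps\prod_{p\mid a}(1-\N(p)^{-\eps})^{-1}\ll(PM)^\eps$ possible values, so $\rho(a)\gg P(PM)^{-\eps}$. Since $\chi_a(d^3)$ is the indicator of $(a,d)=1$,
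\[
\sum_a\alpha_a\chi_a(c_1c_2^2)=\sum_{\N(d)\le P}\sum_a\frac{\alpha_a}{\rho(a)}\chi_a(uv^2),\qquad u=dc_1,\quad v=dc_2.
\]
The pair $u,v$ determines $d=(u,v)$, $c_1$ and $c_2$, and it satisfies $\N(uv)\le U:=XP^2$. Apply Cauchy--Schwarz in $d$, extend the sum to all $u,v$ with the weight $\phi(\N(uv)/U)$, and open the square. By reciprocity,
\begin{equation}\label{opened}
S\ll\frac{(PM)^\eps}P\sum_{\N(a),\N(b)\le M}|I(ab^2)|,\qquad
I(m)=\sum_{u,v}\chi_u(m)\overline\chi_v(m)\phi\Bigl(\frac{\N(uv)}U\Bigr).
\end{equation}

\emph{Returning to the second moment.} Group the pairs $a,b$ according to $\xi=\xi_{ab^2}$, and let $q$ be the part of the conductor of $\xi$ prime to $3$. Then $q\mid ab$, so $n_\xi\le M^2$. Every prime dividing $ab$ exactly once divides $q$, so $ab/q$ is a divisor of $q$ times a square-full element of norm at most $M^2/n_\xi$. Each $\xi$ therefore arises from $\ll M^{1+\eps}n_\xi^{-1/2}$ pairs.

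If $\xi$ is trivial, we use $I(ab^2)\ll U^{1+\eps}$. Otherwise
\[
I(ab^2)=\frac1{2\pi i}\int_{(2)}L^\flat(w,\xi)L^\flat(w,\overline\xi)\tphi(w)U^w\,dw,
\]
where $\flat$ removes the Euler factors at primes dividing $3ab$. The integrand is entire, and the removal costs a factor $O(M^\eps)$ on $\re w\ge0$. Move to $\re w=1/2-\delta$ and apply \eqref{FE} to both $L$-functions. As $|L(s,\overline\xi)|=|L(\bar s,\xi)|$, Stirling's formula gives
\[
I(ab^2)\ll M^\eps U^{1/2-\delta}n_\xi^{2\delta}\int_{(1/2+\delta)}|L(s,\xi)|^2e^{-|s|}\,|ds|.
\]
We already know \eqref{L2} on this line. Summing over dyadic ranges of $n_\xi\le M^2$, we find that the non-trivial $\xi$ contribute $\ll U^{1/2-\delta}M^{2+4\delta+\eps}$ to the sum in \eqref{opened}. Thus
\[
S\ll(XPM)^\eps M\biggl(XP+X^{1/2}M\Bigl(\frac{M^2}{X^{1/2}P}\Bigr)^{2\delta}\biggr).
\]
Take $P=M^{2\delta'}(1+MX^{-1/2})$. Then $M^2/(X^{1/2}P)\le M^{1-2\delta'}$ and $\delta(1-2\delta')=\delta'$, so \eqref{adm} holds for $\delta'$.
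\end{proof}

\section{First Moment}

Put
\[
T=X^{1/24},\qquad A=X^{1/8}.
\]
Choose a smooth function $0\le\Phi\le1$ which equals $1$ on $[0,1]$, vanishes on $[1+1/T,\infty)$, and satisfies $\Phi^{(j)}\ll_jT^j$. Integration by parts shows that its Mellin transform satisfies $\tPhi(s)\ll_j|s|^{-1}(1+|s|/T)^{-j}$ for $1/2\le\sigma\le2$. In this range, therefore,
\begin{equation}\label{Phi}
\int_{(\sigma)}|\tPhi(s)||s|^\beta\,|ds|\ll_\beta T^\beta\qquad(\beta>0).
\end{equation}
There are $O(X^{1+\eps}/T)$ characters with $X<n_\chi\le X+X/T$. By Cauchy--Schwarz and \eqref{second},
\begin{equation}\label{smooth}
\sum_{\chi\in\sF(X)}L(1/2,\chi)=\sum_{\chi\in\sF}L(1/2,\chi)\Phi\Bigl(\frac{n_\chi}X\Bigr)+O(X^{1+\eps}T^{-1/2}).
\end{equation}

For $\chi\in\sF$, the approximate functional equation \cite[Theorem 5.3]{IwaKow} reads
\[
L(1/2,\chi)=\sum_\fa\frac{\chi(\fa)}{\N\fa^{1/2}}V\Bigl(\frac{A\,\N\fa}{n_\chi}\Bigr)
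+\gamma(\chi)\sum_\fa\frac{\overline\chi(\fa)}{\N\fa^{1/2}}V\Bigl(\frac{\N\fa}A\Bigr),
\]
where
\[
V(y)=\frac1{2\pi i}\int_{(2)}\frac{\tphi(1/2+w)}{\tphi(1/2)}y^{-w}\frac{dw}w
=\frac1{\sqrt\pi}\int_{2\pi y/\sqrt3}^\infty e^{-x}\frac{dx}{\sqrt x}.
\]
Insert this in \eqref{smooth}, add the term $c_1=c_2=1$ at a cost $O(A^{1/2})$, and detect the congruence in \eqref{family} by \eqref{orth}. From now on $\chi=\chi_{c_1}\overline\chi_{c_2}$ and $n=\N(c_1c_2)$ in every starred sum. The smoothed moment becomes $S_1+S_2+S_3+O(A^{1/2})$, where
\begin{align*}
S_1+S_2&=\frac19\sum_{j\ge0}\sum_{\nu,a}\frac1{(3^j\N(a))^{1/2}}\ps{c_1,c_2}\chi(\nu a)V\Bigl(\frac{3^jA\,\N(a)}n\Bigr)\Phi\Bigl(\frac nX\Bigr),\\
S_3&=\frac19\sum_{j\ge0}\sum_{\nu,a}\frac{V(3^j\N(a)/A)}{(3^j\N(a))^{1/2}}\ps{c_1,c_2}\gamma(\chi)\overline\chi(\nu a)\Phi\Bigl(\frac nX\Bigr).
\end{align*}
Here $S_1$ consists of the terms in which $\nu a$ is a cube, that is, $\nu=1$ and $a=b^3$.

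\subsection{The main term $S_1$}
Since $V(y)=1+O(y^{1/7})$, replacing $V$ by $1$ in $S_1$ costs $O(X^{1+\eps}(A/X)^{1/7})=O(X^{7/8+\eps})$. As $\chi(b^3)$ is the indicator of $(b,c_1c_2)=1$, Mellin inversion gives
\[
S_1=\frac1{2\pi i}\int_{(2)}Z(s)\tPhi(s)X^s\,ds+O(X^{7/8+\eps}),
\]
where
\[
Z(s)=\frac1{9(1-3^{-1/2})}\prod_p\Bigl(1+\frac2{\N(p)^s}+\frac1{\N(p)^{3/2}-1}\Bigr).
\]
This is $\zeta_K(s)^2$ times an Euler product that is holomorphic and bounded for $\sigma\ge1/2+\eta$. Define $D$ and $E$ by
\begin{equation}\label{DE}
\frac{Z(s)}s=\frac D{(s-1)^2}+\frac E{s-1}+O(1)\qquad(s\to1).
\end{equation}
The residue of $(1-3^{-s})\zeta_K(s)$ at $s=1$ is $2\pi/(9\sqrt3)$, so
\begin{equation}\label{D}
D=\frac{4\pi^2}{729(3-\sqrt3)}\prod_p\Bigl(1-\frac1{\N(p)}\Bigr)^2\Bigl(1+\frac2{\N(p)}+\frac1{\N(p)^{3/2}-1}\Bigr)>0.
\end{equation}
Move the contour to $\sigma=1/2+\eta$, where the convexity bound gives $Z(s)\ll|s|$. By \eqref{Phi} the new integral is $O(X^{1/2+\eta}T)$. Since $\tPhi(s)=1/s+O(1/T)$ on a fixed disc about $s=1$, the residue is $DX\log X+EX+O(X^{1+\eps}/T)$. Hence
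\begin{equation}\label{S1}
S_1=DX\log X+EX+O(X^{23/24+\eps}).
\end{equation}

\begin{rem}\label{rem:const}
The constants in \cite{Gul} come from the same residue, and the Euler product there equals the one in \eqref{D}. In the arXiv version the square of $2\pi/(9\sqrt3)$ is printed as $4\pi/(27\sqrt3)$, and the factor before the product as $4\pi/(81(\sqrt3-1))$. With the value $4\pi^2/243$ and the ray class number $h_{(9)}=9$, the computation there gives our $D$ and $E$.
\end{rem}

\subsection{Estimate of $S_2$}
For $m\ne0$ and $\re s_1,\re s_2>1$, let
\[
F_m(s_1,s_2)=\ps{c_1,c_2}\frac{\chi(m)}{\N(c_1)^{s_1}\N(c_2)^{s_2}}
=\prod_p\Bigl(1+\frac{\chi_p(m)}{\N(p)^{s_1}}+\frac{\overline\chi_p(m)}{\N(p)^{s_2}}\Bigr).
\]
The parameters $g$ and $k$ in the next lemma are needed only for $S_3$.

\begin{lem}\label{lem:F}
If $m$ is not a cube, then $F_m$ is holomorphic and of polynomial growth for $\re s_1,\re s_2\ge1/2+\eta$. If $k\mid g^4$ and $\re s_1=\re s_2=1/2+\eta$, then
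\[
\sum_{\substack{h\ne0\\hk\text{ not a cube}}}\frac{|F_{hk}(s_1,s_2)|}{\N(h)^{1+\eta}}\ll\bigl(\N(g)(|s_1|+|s_2|)\bigr)^{1+\eta}.
\]
\end{lem}

\begin{proof}
In this region $F_m$ is $L(s_1,\xi_m)L(s_2,\overline\xi_m)$ times an Euler product whose factors are $1+O(\N(p)^{-1-2\eta})$ for $p\nmid m$ and $O(1)$ at the primes dividing $3m$. This proves the first claim, and shows that
\[
F_m(s_1,s_2)\ll\N(m)^\eps\bigl(|L(s_1,\xi_m)|^2+|L(\bar s_2,\xi_m)|^2\bigr).
\]
Write $h=h_0h_1^3$ with $h_0$ cube-free. Then $\xi_{hk}=\xi_{h_0k}$ lies in $\sC(\N(h_0g))$ and determines $h_0$ up to sign. Apply Proposition \ref{prop:second} to each dyadic range of $\N(h_0)$, with $\eps=\eta/5$. The sums over these ranges and over $h_1$ converge, and give the stated bound.
\end{proof}

The starred sum in $S_2$ equals
\[
\frac1{(2\pi i)^2}\int_{(1/2+\eta)}\int_{(2)}F_{\nu a}(s-w,s-w)\frac{\tPhi(s)X^s}{(3^jA\,\N(a))^w}\frac{\tphi(1/2+w)}{\tphi(1/2)}\,ds\,\frac{dw}w.
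\]
Move the inner contour to $\sigma=1+2\eta$ and sum over $j$, $\nu$ and $a$. Lemma \ref{lem:F} with $g=k=1$ and \eqref{Phi} give
\begin{equation}\label{S2}
S_2\ll X^{1+2\eta}A^{-1/2}T^{1+\eta}.
\end{equation}

\subsection{Estimate of $S_3$}\label{sec:S3}
We need to continue the series
\[
G_r(s)=\sum_c\frac{\gamma(c)\overline\chi_c(r)}{\N(c)^s}
\]
to the left of $\sigma=1$. For real $t$ and $M>0$, put $\tau=1+|t|$ and
\[
B_M(r)=\sum_c\frac{\gamma(c)\overline\chi_c(r)}{\N(c)^{it}}\phi\Bigl(\frac{\N(c)}M\Bigr).
\]

\begin{lem}\label{lem:B}
For $M,R\ge1$,
\[
\sum_r|B_M(r)|^2\phi\Bigl(\frac{\N(r)}R\Bigr)\ll RM^{1+\eps}+R^{2/3}M^{5/3}+M^{2+\eps}\tau^{1+\eps}.
\]
\end{lem}

\begin{proof}
Open the square and write the two variables as $gc_1$ and $gc_2$, where $g$ is their greatest common divisor. By \eqref{mult},
\[
|B_M(r)|^2=\sum_{(g,r)=1}\mu^2(g)\ps{c_1,c_2}W\gamma(\chi)\overline\chi(gr),
\]
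where $\mu$ is the M\"obius function of $\ring$ and
\[
W=\Bigl(\frac{\N(c_2)}{\N(c_1)}\Bigr)^{it}\phi\Bigl(\frac{\N(gc_1)}M\Bigr)\phi\Bigl(\frac{\N(gc_2)}M\Bigr).
\]
Detect $(g,r)=1$ by $\sum_{f\mid g,\,f\mid r}\mu(f)$, and apply \eqref{poisson} to the sum over $r/f$. The Gauss sum disappears, and the sum in the lemma equals
\begin{equation}\label{dual}
\sum_g\mu^2(g)\sum_{f\mid g}\frac{\mu(f)R}{\N(f)}\sum_h\ps{c_1,c_2}\frac{W\chi(hk)}{n^{1/2}}\phi\Bigl(\frac{R\,\N(h)}{\N(f)n}\Bigr),\qquad k=f^2g^2.
\end{equation}

The term $h=0$ forces $c_1=c_2=1$, and contributes $O(RM^{1+\eps})$.

The $h\ne0$ for which $hk$ is a cube have the form $h_0h_1^3$, with $h_0$ determined by $k$. For all $y>0$ we have $\sum_{h_1\ne0}\phi(\N(h_1)^3/y)\ll y^{1/3}$. These $h$ therefore contribute
\[
\ll R^{2/3}\sum_g\sum_{f\mid g}\biggl(\sum_c\frac{\phi(\N(gc)/M)}{\N(c)^{1/6}}\biggr)^2
\ll R^{2/3}\sum_g\sum_{f\mid g}\Bigl(\frac M{\N(g)}\Bigr)^{5/3}\ll R^{2/3}M^{5/3}.
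\]

For the remaining $h$, apply Mellin inversion to the three factors $\phi$. The starred sum in \eqref{dual} becomes
\begin{multline*}
\frac1{(2\pi i)^3}\iiint F_{hk}\bigl(\tfrac12+it+w_1-w_0,\tfrac12-it+w_2-w_0\bigr)\\
\times\Bigl(\frac{\N(f)}{R\,\N(h)}\Bigr)^{w_0}\Bigl(\frac M{\N(g)}\Bigr)^{w_1+w_2}\prod_{j=0}^2\tphi(w_j)\,dw_j,
\end{multline*}
with $\re w_0=1+\eta$ and $\re w_1=\re w_2=2$. Move the last two contours to real part $1+2\eta$. By Lemma \ref{lem:F} and the exponential decay of $\tphi$, these $h$ contribute
\[
\ll\sum_g\sum_{f\mid g}\Bigl(\frac{\N(f)}R\Bigr)^\eta\Bigl(\frac M{\N(g)}\Bigr)^{2+4\eta}(\N(g)\tau)^{1+\eta}\ll M^{2+4\eta}\tau^{1+\eta}.
\]
Since $\eta$ is arbitrary, the lemma follows.
\end{proof}

We now insert cubes for the second time.

\begin{prop}\label{prop:G}
For $r\ne0$, the function $G_r(s)$ is holomorphic in $\sigma>11/12$. For $R\ge1$ and $11/12+\eta\le\sigma\le2$,
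\[
\sum_{0<\N(r)\le R}|G_r(s)|^2\ll(R+|s|)^{1+\eps}.
\]
\end{prop}

\begin{proof}
Let $M\ge1$. The sums $B_M(r)$ and $B_M(rp^3)$ differ only in the terms with $p\mid c$, so
\[
|B_M(r)|^2\ll|B_M(rp^3)|^2+M^2\N(p)^{-2}.
\]
Sum this over $0<\N(r)\le R$ and over the $\gg M^{1/6-\eps}$ primes with $\N(p)\le4M^{1/6}$. Each value of $rp^3$ has norm at most $64RM^{1/2}$ and occurs $O((RM)^\eps)$ times. Lemma \ref{lem:B} now gives
\begin{equation}\label{amp}
\begin{split}
\sum_{0<\N(r)\le R}|B_M(r)|^2&\ll\frac{(RM\tau)^\eps}{M^{1/6}}\bigl(RM^{3/2}+R^{2/3}M^2+M^2\tau+RM^2\bigr)\\
&\ll M^{11/6+\eps}(R+\tau)^{1+\eps}.
\end{split}
\end{equation}
For $\re w>1$ we have
\[
\tphi(w)G_r(w+it)=\int_0^\infty B_M(r)M^{-w-1}\,dM.
\]
Trivially $B_M(r)\ll e^{-1/M}$ for $M\le1$, so by \eqref{amp} the integral is holomorphic for $\re w>11/12$. As $\tphi$ has no zeros, this continues $G_r$. The bound follows from \eqref{amp} and Minkowski's inequality on taking $w=\sigma$.
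\end{proof}

The starred sum in $S_3$ is $\frac1{2\pi i}\int_{(2)}H_{\nu a}(s)\tPhi(s)X^s\,ds$, where
\begin{equation}\label{H}
H_r(s)=\ps{c_1,c_2}\frac{\gamma(\chi)\overline\chi(r)}{n^s}
=\sum_{(d,r)=1}\frac{\mu(d)}{\N(d)^{2s}}\,G_{rd}(s)\overline{G_{rd}(\bar s)}.
\end{equation}
The second equality follows from \eqref{mult} on removing the condition $(c_1,c_2)=1$ by M\"obius inversion. Let $11/12+\eta\le\sigma\le2$ and $z\ge1$. In each range $2^j\le\N(d)<2^{j+1}$, treat $rd$ as one variable. The divisor bound and Proposition \ref{prop:G} give
\[
\sum_{0<\N(r)\le z}|H_r(s)|\ll\sum_{j\ge0}2^{-11j/6}(2^jz+|s|)^{1+\eps}\ll(z+|s|)^{1+\eps}.
\]
In particular, the series over $d$ converges locally uniformly in this strip, and we may move the contour to $\sigma=11/12+\eta$. Since $V(y)\ll\min(1,y^{-2})$, dyadic summation over $a$ and \eqref{Phi} yield
\begin{equation}\label{S3}
\begin{split}
S_3&\ll X^{11/12+\eta}\int_{(11/12+\eta)}\bigl(A^{1/2+\eps}+|s|^{1+\eps}\bigr)|\tPhi(s)|\,|ds|\\
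&\ll X^{11/12+\eta+\eps}(A^{1/2}+T).
\end{split}
\end{equation}

\subsection{Combining the estimates}
Take $\eta$ small in terms of $\eps$. By \eqref{smooth}, \eqref{S1}, \eqref{S2} and \eqref{S3},
\begin{multline*}
\sum_{\chi\in\sF(X)}L(1/2,\chi)-DX\log X-EX\\
\ll X^\eps\bigl(XT^{-1/2}+XA^{-1/2}T+X^{11/12}A^{1/2}+X^{11/12}T+X^{23/24}\bigr).
\end{multline*}
With $T=X^{1/24}$ and $A=X^{1/8}$, the first three terms in the bracket equal $X^{47/48}$ and the last two equal $X^{23/24}$. This proves \eqref{first} and completes the proof of Theorem \ref{thm}. \qed

\begin{rem}
Proposition \ref{prop:G} gives less than the Kubota--Patterson theory, which continues $G_r(s)$ further and locates its possible pole at $s=5/6$. Our argument does not detect that pole. Theorem \ref{thm} does not require it, because Proposition \ref{prop:second} controls $S_2$ well enough to leave a dual sum of length only $X^{1/8}$.
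\end{rem}

\end{document}
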